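\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal clock precision and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is coNP-complete to decide whether the clocks of a network with uncertain message delays can be synchronized to a given precision, even if all links have the same uncertainty and all degrees are at most three. We also determine, up to a polylogarithmic factor in the exponent and under the Exponential Time Hypothesis, the time needed to approximate the optimal precision.
\end{abstract}
\keywords{Clock synchronization, maximal cycle mean, Hilbert seminorm, independent set, NP-completeness}
\subjclass[2020]{68M14, 68Q17, 15A80.}
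\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the best precision $\gamma$ to which drift-free clocks can be synchronized when message delays are known only to lie in given intervals. Lundelius and Lynch~\cite{LL} proved that $\gamma=u(1-1/n)$ for a complete network of $n$ processors in which every interval has length $u$. In 1985 Halpern, Megiddo and Munshi~\cite{HMM} expressed $\gamma$, for an arbitrary network, as the value of an optimization problem. Closed formulas for grids and tori were found later by Biaz and Welch~\cite{BW} and by Frank and Welch~\cite{FW}. Attiya, Herzberg and Rajsbaum~\cite{AHR} showed that the best corrections for a \emph{given execution} can be found in polynomial time.

The worst case over all executions is a different matter, since its direct evaluation takes one linear program for each cyclic sequence of processors. As far as we know, it has remained open since~\cite{HMM} whether $\gamma$ can be computed in polynomial time. We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$. Under the same assumption, therefore, the formulas of~\cite{LL,BW,FW} have no efficiently computable extension to all topologies. The proof rests on an exact formula for a class of networks, in which an independence number takes the place of $n$ in the formula of Lundelius and Lynch.

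Sect.~\ref{s:tools} describes the model and derives the characterization of $\gamma$ in the two forms that we use. In Sect.~\ref{s:indep} we prove the exact formula and deduce coNP-completeness for three classes: complete networks with uncertainties $3$ and $4$, unit networks of bounded diameter, and unit networks of degree at most three. In Sect.~\ref{s:approx} we observe that relative error $\varepsilon$ can be reached in time $n^{O(1/\varepsilon)}$. We then show that the exponent must depend on $\varepsilon$ unless $\mathrm{FPT}=\mathrm{W}[1]$, and that it must be nearly linear in $1/\varepsilon$ under the Exponential Time Hypothesis (ETH).

\section{Some facts on clocks and closures}\label{s:tools}

A \emph{network} $N$ is a connected graph on a set $V$ of $n\ge2$ processors, in which each link $vw$ has a positive rational \emph{uncertainty} $u_{vw}=u_{wv}$. It is a \emph{unit network} if all uncertainties equal $1$. We write $\rho(v,w)$ for the shortest path distance with respect to $u$.

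We use the standard fault-free model, see~\cite{LL,FW}. A message sent over the link $vw$, in either direction, has an arbitrary delay in $[0,u_{vw}]$. (A known minimal delay can be subtracted in all the arguments below.) At real time $t$ the clock of $v$ reads $t+c_v$, where the \emph{offset} $c_v$ is unknown. The processors know $N$ and run a deterministic algorithm. Each of them sees only its own clock and the messages it receives, and eventually fixes a \emph{correction} $a_v$.

For a real vector $x$ let
\[
\|x\|=\max_i x_i-\min_i x_i
\]
be its \emph{Hilbert seminorm}. An algorithm \emph{achieves precision} $\theta$ if $\|c+a\|\le\theta$ in every execution. The infimum of the achievable precisions is the \emph{optimal precision} $\gamma(N)$.

A \emph{splitting} $\delta$ assigns to each link two numbers $\delta_{vw},\delta_{wv}\ge0$ with $\delta_{vw}+\delta_{wv}=u_{vw}$. Let $d_\delta(v,w)$ be the length of a shortest directed path from $v$ to $w$ with respect to $\delta$, and put
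\[
P_\delta=\{\,x\in\R^V\mid x_w-x_v\le\delta_{vw}\text{ for both directions of all links}\,\}.
\]
In max-plus terms, $-\delta$ gives a definite matrix, $-d_\delta$ is its closure, and $P_\delta$ consists of its finite eigenvectors, see~\cite[Sect.~3]{Ser}. The function $d_\delta$ is nonnegative and satisfies the triangle inequality. Traversing a shortest path of $N$ in both directions, we get
\begin{equation}\label{e:round}
d_\delta(v,w)+d_\delta(w,v)\le\rho(v,w).
\end{equation}
Summing the inequalities of $P_\delta$ along a path, and noting that $d_\delta(v,\cdot)\in P_\delta$, we get
\begin{equation}\label{e:width}
\max_{x\in P_\delta}(x_w-x_v)=d_\delta(v,w).
\end{equation}

A \emph{cycle} will mean any sequence $v_1,\ldots,v_k$ of processors, with indices taken modulo $k$. Consecutive processors need not be linked. The cycle is \emph{simple} if its processors are distinct, and its \emph{mean} is $\frac1k\sum_i d_\delta(v_i,v_{i+1})$. Every cycle decomposes into simple ones, so the maximal mean $\lambda(\delta)$ is attained on a simple cycle.

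The next proposition is the characterization of Halpern, Megiddo and Munshi~\cite{HMM}, written with cycle means as in~\cite{AHR}. A proof is included to keep the paper self-contained.

\begin{proposition}\label{p:hmm}
We have $\gamma(N)=\max_\delta\lambda(\delta)$, and this precision is achievable.
\end{proposition}

\textbf{Proof.}
The maximum exists, as $\lambda$ is continuous on the compact set of splittings. Consider the Hilbert radius
\[
\rad(P_\delta)=\inf_a\max_{x\in P_\delta}\|x+a\|
=\inf_a\max_{v,w}\bigl(d_\delta(v,w)+a_w-a_v\bigr),
\]
where the second equality follows from~(\ref{e:width}). Summation along a cycle shows that $\rad(P_\delta)\ge\lambda(\delta)$. The weights $d_\delta(v,w)-\lambda(\delta)$ have no positive cycle, so we may take for $a_v$ the maximal weight of a walk starting at $v$. Then $a_v\ge d_\delta(v,w)-\lambda(\delta)+a_w$ for all $v,w$. Hence $\rad(P_\delta)=\lambda(\delta)$, and the infimum is attained.

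Let an algorithm achieve precision $\theta$, and fix $\delta$. Run the algorithm with all offsets zero and with delay $\delta_{vw}$ for every message from $v$ to $w$. Let $a$ be the resulting corrections. For $x\in P_\delta$, change the offsets to $x$, keeping every event at the same reading of the local clock. The delays become $\delta_{vw}-x_w+x_v$. They are nonnegative, and the two delays of a link still add up to its uncertainty, so this is again an execution. No processor can tell the difference, whence $\|x+a\|\le\theta$. Thus $\theta\ge\lambda(\delta)$.

Conversely, send one time-stamped message over each link, say from $v$ to $w$. Call its delay $\delta_{vw}$ and put $\delta_{wv}=u_{vw}-\delta_{vw}$. The receiver learns $\delta_{vw}+c_w-c_v$, and hence also $\delta_{wv}+c_v-c_w$. Once these numbers have been forwarded to everybody, all processors know the set $c+P_\delta$. By a common rule they choose $a$ minimizing $\max\{\|y+a\|\mid y\in c+P_\delta\}$. Since $0\in P_\delta$, we have $\|c+a\|\le\lambda(\delta)$.\hfill$\square$

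For lower bounds on $\gamma$ it is convenient to eliminate $\delta$. Call a map $F\colon V\to\R^k$ \emph{nonexpansive} if $\|F(v)-F(w)\|\le u_{vw}$ for every link. Then $\|F(v)-F(w)\|\le\rho(v,w)$ for all $v,w$. The \emph{value} of $F$ on a cycle $v_1,\ldots,v_k$ is
\begin{equation}\label{e:value}
\frac1k\sum_{i=1}^k\bigl(F_i(v_{i+1})-F_i(v_i)\bigr)
=\frac1k\sum_{i=1}^k\bigl(F_{i-1}(v_i)-F_i(v_i)\bigr).
\end{equation}

\begin{proposition}\label{p:maps}
The largest mean of a given cycle over all splittings equals its largest value over all nonexpansive maps, and it can be computed in polynomial time. The maximum of this quantity over all cycles is $\gamma(N)$. It is attained on a simple cycle of length at least two.
\end{proposition}

\textbf{Proof.}
Given $\delta$, put $F_i=d_\delta(v_i,\cdot)$. For a link $vw$, all coordinates of $F(w)-F(v)$ lie in $[-\delta_{wv},\delta_{vw}]$. So $F$ is nonexpansive, and its value is the mean of the cycle.

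Given $F$, subtract the function $F_1$ from all its coordinates. This changes neither the seminorms nor the value, so we may assume that $F_1=0$. Orient each link arbitrarily, say from $v$ to $w$, and put
\[
\delta_{vw}=\max_i\bigl(F_i(w)-F_i(v)\bigr),\qquad \delta_{wv}=u_{vw}-\delta_{vw}.
\]
All coordinates of $F(w)-F(v)$ lie in $[-\delta_{wv},\delta_{vw}]$, and the first one is zero. Hence $\delta$ is a splitting and every $F_i$ belongs to $P_\delta$. By~(\ref{e:width}), the mean of the cycle is at least the value of $F$.

Maximizing~(\ref{e:value}) over nonexpansive maps is a linear program of polynomial size. The rest follows from Prop.~\ref{p:hmm}. A cycle of length one has mean zero and is not optimal, because the splitting $\delta=u/2$ has cycles of positive mean.\hfill$\square$

\section{Optimal precision and independent sets}\label{s:indep}

If all distances in a network are at most $s+1$, then a cycle of length $k$ has total weight at most $(s+1)(k-1)$. We first show that short chords lower this bound, and that the losses add up when the chords span disjoint parts of the cycle.

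\begin{proposition}\label{p:chords}
Suppose that $\rho(v,w)\le s+1$ for all $v,w$. Let $v_1,\ldots,v_k$ be a cycle, let $q\ge0$, and let
\[
1\le i_1<j_1\le i_2<j_2\le\ldots\le i_q<j_q\le k
\]
be such that $\rho(v_{i_t},v_{j_t})\le s$ for $t=1,\ldots,q$. Then for every splitting $\delta$
\[
\sum_{i=1}^k d_\delta(v_i,v_{i+1})\le(s+1)(k-1)-q.
\]
\end{proposition}

\textbf{Proof.}
Let $\mu$ be the mean of the cycle and let $\beta=s+1-\mu$. Put $\varphi_1=0$ and $\varphi_{i+1}=\varphi_i+d_\delta(v_i,v_{i+1})-\mu$ for $i<k$, and define
\[
D(i,j)=d_\delta(v_i,v_j)+\varphi_i-\varphi_j .
\]
Then $D(i,i+1)=\mu$ for $i<k$. Also $D(k,1)=\mu$, since the total weight of the cycle is unchanged. The function $D$ vanishes on the diagonal and satisfies the triangle inequality, and by~(\ref{e:round})
\begin{equation}\label{e:Dround}
D(i,j)+D(j,i)\le\rho(v_i,v_j).
\end{equation}
In particular $D(i+1,i)\le\beta$, and therefore
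\begin{equation}\label{e:back}
D(j,i)\le(j-i)\beta\qquad\text{for $i\le j$.}
\end{equation}

Let $(i,j)$ be one of the pairs $(i_t,j_t)$. By~(\ref{e:back}),
\[
\mu=D(i,i+1)\le D(i,j)+D(j,i+1)\le D(i,j)+(j-i-1)\beta ,
\]
that is, $D(i,j)\ge s+1-(j-i)\beta$. Since $\rho(v_i,v_j)\le s$, inequality~(\ref{e:Dround}) now gives
\begin{equation}\label{e:gain}
D(j,i)\le(j-i)\beta-1.
\end{equation}

Finally, go from $k$ down to $1$ through $j_q,i_q,\ldots,j_1,i_1$. Apply~(\ref{e:gain}) to the $q$ chords and~(\ref{e:back}) to the remaining steps. This yields
\[
\mu=D(k,1)\le(k-1)\beta-q=(k-1)(s+1)-(k-1)\mu-q,
\]
which is the required bound on $k\mu$.\hfill$\square$

Let $G$ be a graph with at least one vertex, and let $\alpha(G)$ be its independence number. For positive integers $s$ and $p$, let $G^+$ be $G$ together with $p$ new isolated vertices. Denote by $N(G,s,p)$ the complete network on the vertices of $G^+$ with
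\[
u_{vw}=
\begin{cases}
s, &\text{if $vw$ is an edge of $G$;}\\
s+1, &\text{otherwise.}
\end{cases}
\]
The following formula is the main step of the paper.

\begin{proposition}\label{p:formula}
Suppose that no vertex of $G$ has $s+1$ pairwise nonadjacent neighbours, and that $p\ge s\alpha(G)$. Then
\begin{equation}\label{e:formula}
\gamma\bigl(N(G,s,p)\bigr)=(s+1)\Bigl(1-\frac1{p+\alpha(G)}\Bigr).
\end{equation}
\end{proposition}

\textbf{Proof.}
Write $\alpha=\alpha(G)$ and $K=p+\alpha$, so that $K\ge(s+1)\alpha$.

We start with the upper bound. Take a splitting and a simple cycle $v_1,\ldots,v_k$. Cut this sequence, from left to right, into blocks that are independent in $G^+$, making each block as long as possible. Let there be $q+1$ blocks. For $t\le q$, the first vertex $v_{j_t}$ of block $t+1$ is adjacent in $G$ to some vertex $v_{i_t}$ of block $t$. These indices satisfy the assumptions of Prop.~\ref{p:chords}, so the mean of the cycle is at most
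\begin{equation}\label{e:mean}
s+1-\frac{s+1+q}{k}.
\end{equation}
Each block contains at most $\alpha$ vertices of $G$, and each of the $p$ new vertices occurs at most once in the whole cycle. Hence
\[
k\le p+(q+1)\alpha=K+q\alpha\le K\,\frac{s+1+q}{s+1}.
\]
Thus~(\ref{e:mean}) is at most $(s+1)(1-1/K)$, and Prop.~\ref{p:hmm} gives the upper bound.

For the lower bound, let $I=\{v_1,\ldots,v_K\}$ be a maximum independent set of $G^+$. On $I$ we use the shifts of Lundelius and Lynch~\cite{LL}. The point is to extend them to the other processors, which might otherwise help $I$ to synchronize.

Let $e_1,\ldots,e_K$ be the unit vectors of $\R^K$. For $w\notin I$ let $J(w)$ be the set of all $j$ such that $v_j$ is adjacent to $w$ in $G$. By assumption $|J(w)|\le s$. Define
\[
z(v_j)=(s+1)e_j,\qquad
z(w)=\bigl(s+1-|J(w)|\bigr)e_1+\sum_{j\in J(w)}e_j\quad(w\notin I).
\]
These are nonnegative integer vectors with coordinate sum $s+1$. If $vw$ is an edge of $G$, then $z(v)$ and $z(w)$ have a common positive coordinate. It is the $j$th coordinate if one of the ends is $v_j$, and the first coordinate if neither end is in $I$.

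Now put
\begin{equation}\label{e:tails}
F_i(v)=\sum_{j>i}z_j(v),\qquad i=1,\ldots,K.
\end{equation}
Up to sign, the difference of two coordinates of $F(v)-F(w)$ is a sum of some coordinates of $z(v)-z(w)$. The latter vector has coordinate sum zero, so
\[
\|F(v)-F(w)\|\le\sum_j\max\bigl(z_j(v)-z_j(w),0\bigr)
=s+1-\sum_j\min\bigl(z_j(v),z_j(w)\bigr).
\]
This is at most $s+1$ for all pairs, and at most $s$ for the edges of $G$. Hence $F$ is nonexpansive. We have $F_i(v_{i+1})-F_i(v_i)=s+1$ for $i<K$, while $F_K=0$. The value of $F$ on $v_1,\ldots,v_K$ is therefore $(s+1)(1-1/K)$, and Prop.~\ref{p:maps} gives the lower bound.\hfill$\square$

Next we pass to unit networks. Subdividing the links is not enough, since the new processors have clocks too. We neutralize them by attaching long pendant paths to the old ones.

Let $N$ have integer uncertainties not exceeding $U$. Fix integers $Q\ge1$ and $h\ge0$, and put $L=h+\lceil QU/2\rceil$. Build a unit network $N'$ in three steps:
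\begin{itemize}
\item[1)] replace each processor $v$ by a tree $T_v$ with root $v$ and depth at most $h$;
\item[2)] replace each link $vw$ by a path of $Qu_{vw}$ links from a vertex of $T_v$ to a vertex of $T_w$;
\item[3)] attach to each root $v$ a pendant path of $L$ links, with far end $v'$.
\end{itemize}
Every processor of $N'$ is within distance $L$ of a root.

\begin{proposition}\label{p:unit}
$Q\gamma(N)+L\le\gamma(N')\le(Q+2h)\gamma(N)+L$.
\end{proposition}

\textbf{Proof.}
By Prop.~\ref{p:maps}, some nonexpansive map $F$ has value $\gamma(N)$ on a simple cycle $v_1,\ldots,v_k$ with $k\ge2$. Let $F'$ equal $QF(v)$ on $T_v$, and interpolate it linearly along the paths of step~2). On the pendant path at $v_i$, give the processor at distance $t$ from the root the vector $QF(v_i)-te_i$. On the other pendant paths keep $F'$ constant. As $\|e_i\|=1$, the map $F'$ is nonexpansive. Its value on $v_1',\ldots,v_k'$ is $Q\gamma(N)+L$.

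Conversely, take a nonexpansive map $F'$ on $N'$ and a cycle $w_1,\ldots,w_k$. Replace each $w_i$ by a root $v_i$ at distance at most $L$. Each term on the right-hand side of~(\ref{e:value}) changes by at most $L$. For every link $vw$ of $N$, the roots $v$ and $w$ are at distance at most $Qu_{vw}+2h\le(Q+2h)u_{vw}$ in $N'$. So the restriction of $F'/(Q+2h)$ to the roots is nonexpansive on $N$, and its value on $v_1,\ldots,v_k$ is at most $\gamma(N)$.\hfill$\square$

We can now settle the complexity of the optimal precision.

\begin{proposition}\label{p:main}
Given a network $N$ and a rational number $\theta$, it is coNP-complete to decide whether precision $\theta$ is achievable in $N$. This remains true for each of the following classes:
\begin{itemize}
\item[1)] complete networks in which every uncertainty is $3$ or $4$;
\item[2)] unit networks of diameter at most $8$;
\item[3)] unit networks in which every processor has at most three links.
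\end{itemize}
\end{proposition}

\textbf{Proof.}
By Prop.~\ref{p:hmm}, precision $\theta$ is not achievable exactly when $\gamma(N)>\theta$. By Prop.~\ref{p:maps}, a simple cycle is a certificate for this inequality that can be checked in polynomial time. So the problem is in coNP.

For a graph $G$ of maximum degree at most three and an integer $r$ with $1\le r\le|V(G)|$, it is NP-complete to decide whether $\alpha(G)\ge r$. This is proved, in the complementary form of vertex cover, in~\cite{GJS}.

1) Put $p=3|V(G)|$ and $N=N(G,3,p)$, and write $g_j=4(1-1/(p+j))$. Prop.~\ref{p:formula} gives $\gamma(N)=g_{\alpha(G)}$. Hence $\alpha(G)\ge r$ if and only if $\gamma(N)>g_{r-1}$.

2) Apply Prop.~\ref{p:unit} to this $N$ with $U=4$, $Q=1$ and $h=0$. Then $L=2$ and $\gamma(N')=\gamma(N)+2$. The diameter of $N'$ is at most $2+4+2$.

3) Let $n$ be the number of processors of $N$, and put $h=\lceil\log_2n\rceil$ and $Q=2hn^2$. Let each $T_v$ be a complete binary tree of depth $h$, and attach the paths of step~2) to distinct leaves. Then $N'$ has polynomial size and maximum degree three. Put $\theta=Qg_{r-1}+8h+L$. If $\alpha(G)<r$, then Prop.~\ref{p:unit} and the bound $\gamma(N)<4$ give $\gamma(N')<\theta$. If $\alpha(G)\ge r$, then $\gamma(N')\ge Qg_r+L>\theta$, because $p+r\le n$ and so $g_r-g_{r-1}>4/n^2$.\hfill$\square$

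Two examples illustrate Prop.~\ref{p:formula}.

\medskip
\emph{Example 1.} The Petersen graph is cubic and has independence number $4$. With $s=3$ and $p=12$ we obtain a complete network of $22$ processors, in which $15$ links have uncertainty $3$ and all the others have uncertainty $4$. Its optimal precision is $15/4$. This is also the optimal precision of a complete network of only $16$ processors with uncertainty $4$.

\medskip
\emph{Example 2.} The assumption on neighbourhoods cannot be dropped. Let $G$ be a star with centre $w$ and three leaves, and take $s=1$ and $p=4$. The right-hand side of~(\ref{e:formula}) is $12/7$, but we claim that $\gamma=5/3$.

By~(\ref{e:mean}), a simple cycle that is not independent in $G^+$ has mean at most $2-3/8<5/3$. An independent one of length at most six has mean at most $5/3$. An independent one of length seven consists of the leaves and the new vertices. Routing all its steps through $w$ and using~(\ref{e:round}), we bound its mean by $(3\cdot1+4\cdot2)/7<5/3$.

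On the other hand, let $v_1,v_2$ be two leaves and let $v_3,\ldots,v_6$ be the new vertices. Put $z(v_j)=2e_j$, and give the vector $e_1+e_2$ to $w$ and to the third leaf. The map~(\ref{e:tails}) is then nonexpansive and has value $5/3$.

\section{Approximations of the optimal precision}\label{s:approx}

By an \emph{$\varepsilon$-approximation} we mean a number between $(1-\varepsilon)\gamma(N)$ and $\gamma(N)$. Short cycles provide one. This is an elementary consequence of the characterization in~\cite{HMM}, and we record it for comparison with the lower bounds that follow.

\begin{proposition}\label{p:ptas}
For each integer $k\ge2$, a $(1/k)$-approximation can be found by solving $n^k$ linear programs of size polynomial in $k$ and in the size of $N$.
\end{proposition}

\textbf{Proof.}
Solve the program of Prop.~\ref{p:maps} for every cycle of length $k$, simple or not, and return the largest result. It is at most $\gamma(N)$.

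Take a splitting and a cycle of mean $\gamma(N)$, and continue the cycle periodically. By averaging, some $k-1$ consecutive steps have total weight at least $(k-1)\gamma(N)$. Close them up by one more step, whose weight is nonnegative. The resulting cycle has length $k$ and mean at least $(1-1/k)\gamma(N)$.\hfill$\square$

To see that such an enumeration is needed, we apply Prop.~\ref{p:formula} to large graphs with a small independence number. Here it matters that $p$ need only be proportional to $\alpha(G)$.

A \emph{constraint system} has variables ranging over an alphabet $\Sigma$, and $m\ge1$ constraints. Each constraint involves two distinct variables and lists a nonempty set of allowed pairs of values. We convert it into a graph by two standard devices: the consistency graph of~\cite{FGLSS} and the expander replacement of~\cite{PY}. We use the following fact, see~\cite[Lemma~2.1]{Din}. There are constants $\Delta$ and $\eta>0$ such that every finite set carries a multigraph of degree at most $\Delta$ in which at least $\eta|S|$ edges leave each subset $S$ containing at most half of the vertices.

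\begin{proposition}\label{p:csp}
Put $s=2\Delta+1$ and $\kappa=1+2\Delta/\eta$. From a constraint system one can construct a graph $G$ with at most $m|\Sigma|^2$ vertices such that
\begin{itemize}
\item[1)] no vertex of $G$ has $s+1$ pairwise nonadjacent neighbours;
\item[2)] $\alpha(G)\le m$, with equality if the system is satisfiable;
\item[3)] some assignment violates at most $\kappa(m-\alpha(G))$ constraints.
\end{itemize}
The construction takes polynomial time, apart from a term that is a computable function of $m$.
\end{proposition}

\textbf{Proof.}
For each variable $x$, find by exhaustive search a multigraph $X_x$ as above on the set of constraints involving $x$. A vertex of $G$ is a constraint together with one of its allowed pairs. The vertices of the same constraint form a clique. Vertices of different constraints are adjacent if, for some $x$, the constraints are adjacent in $X_x$ and the two pairs give $x$ different values.

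The neighbourhood of a vertex is covered by $2\Delta+1$ of these cliques, which gives~1). The whole graph is covered by $m$ of them, and a satisfying assignment selects an independent set meeting all $m$. This gives~2).

To prove~3), take an independent set of size $m-b$, where $b=m-\alpha(G)$. It chooses a pair for all but $b$ constraints, which we call missing. Let $B_x$ be the set of missing constraints involving $x$, so that $\sum_x|B_x|=2b$. Divide the other constraints involving $x$ into classes according to the value chosen for $x$. Assign to $x$ the value of a largest class, or any value if there is no class.

Every other class contains at most half of the vertices of $X_x$. By independence, all edges leaving it end in $B_x$. So these classes together contain at most $\Delta|B_x|/\eta$ constraints. A violated constraint is either missing or lies in such a class for one of its variables. Hence at most $b+2b\Delta/\eta$ constraints are violated.\hfill$\square$

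We need two known hardness results. The first is that finding a clique of size $r$ is W[1]-hard with parameter $r$~\cite{DF}. The second is a theorem of Bafna, Karthik and Minzer~\cite{BKM} on constraint systems with $r$ variables and $O(r)$ constraints. Under ETH there is a constant $\zeta$ such that, for no computable $f$, can one distinguish in time
\[
f(r)\,|\Sigma|^{r/\log^{\zeta}r}
\]
the satisfiable systems from those in which every assignment violates at least half of the constraints. As usual, bounds of this kind concern large values of the parameter. Likewise, the bounds below concern small $\varepsilon$ of the form $1/k$.

\begin{proposition}\label{p:lower}
There is a constant $C$ such that the following statements hold for every computable function $f$, even for unit networks of diameter at most $C$.
\begin{itemize}
\item[1)] Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm finds an $\varepsilon$-approximation in time $f(1/\varepsilon)\,n^{O(1)}$.
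\item[2)] Unless ETH fails, no algorithm finds an $\varepsilon$-approximation in time
\[
f(1/\varepsilon)\,n^{(1/\varepsilon)/\log^C(1/\varepsilon)}.
\]
\end{itemize}
\end{proposition}

\textbf{Proof.}
Given a constraint system, take the graph $G$ of Prop.~\ref{p:csp} and the network $N(G,s,sm)$. It satisfies the assumptions of Prop.~\ref{p:formula}. Let $N'$ be its unit version with $U=s+1$, $Q=1$ and $h=0$. Then $N'$ has $O(m^2|\Sigma|^4)$ processors and diameter at most $2s+3$. Writing $b=m-\alpha(G)$, we get from Props.~\ref{p:formula} and~\ref{p:unit}
\[
\gamma(N')=\Gamma_b,\qquad\text{where}\quad
\Gamma_b=L+s+1-\frac{s+1}{(s+1)m-b}.
\]
We have $\Gamma_0\le2(s+1)$ and $\Gamma_0-\Gamma_b\ge b/((s+1)m^2)$. Hence
\begin{equation}\label{e:gap}
\Gamma_b\le\Bigl(1-\frac{b}{2(s+1)^2m^2}\Bigr)\Gamma_0 .
\end{equation}
A satisfiable system has $b=0$, and then every $\varepsilon$-approximation is at least $(1-\varepsilon)\Gamma_0$. By~(\ref{e:gap}), every $\varepsilon$-approximation is less than this number if $b>2(s+1)^2m^2\varepsilon$.

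1) In a graph with at least one edge, the existence of a clique of size $r\ge2$ is expressed by a constraint system with $m=\binom r2$. There are $r$ variables ranging over the vertices, and each two must take adjacent values. If the system is not satisfiable, then $b\ge1$ by Prop.~\ref{p:csp}. So an $\varepsilon$-approximation with $1/\varepsilon=4(s+1)^2m^2$ decides the clique problem. This $\varepsilon$ depends only on $r$, so the supposed algorithm would put the clique problem in FPT.

2) Consider a system with $r$ variables and $m\le c_1r$ constraints. If every assignment violates at least half of them, then $b\ge m/(2\kappa)$. Fix an integer $c_2>4\kappa(s+1)^2c_1$. Then an $\varepsilon$-approximation with $1/\varepsilon=c_2r$ distinguishes this case from the satisfiable one. For large $r$ the supposed algorithm would do so in time
\[
f_1(r)\,|\Sigma|^{4c_2r/\log^C(c_2r)},
\]
with $f_1$ computable. If $C\ge\max(\zeta+1,\,2s+3)$, this contradicts~\cite{BKM}.\hfill$\square$

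Thus, under ETH, the exponent in Prop.~\ref{p:ptas} is optimal up to a polylogarithmic factor. We do not know whether this factor can be removed. The networks constructed here are not planar in general, and our results leave the planar case open.

\end{document}
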